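\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\kk{\Bbbk}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}

\begin{document}

\title[A short proof of the Berenstein-Richmond formula]
{A short proof of the Berenstein-Richmond formula for Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of the formula of Berenstein and Richmond, which expresses the
ordinary and equivariant Littlewood-Richardson coefficients of a Kac-Moody flag variety as sums over
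admissible bounded bijections. The proof is one induction on the length of a word. It needs no
matching of summands, because the non-admissible bijections arise from terms of a recursion that are
zero before they are expanded. The same induction gives their formulas for Bott-Samelson and relative
coefficients, applies to reflection groups that are not Weyl groups, and shows that a smaller set of
bijections suffices in the presence of braid relations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of \cite{BR}. Let $G$ be a
semisimple or Kac-Moody group with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$.
The Schubert classes $\sigma_w\in H^*(G/B,\CC)$ and their equivariant versions
$\sigma_w^T\in H_T^*(G/B,\CC)$ multiply according to
\begin{equation}
\label{eq:cup}
\sigma_u\sigma_v=\sum_{w\in W}c_{u,v}^w\,\sigma_w\ ,\qquad
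\sigma_u^T\sigma_v^T=\sum_{w\in W}p_{u,v}^w\,\sigma_w^T\ .
\end{equation}
Following \cite{BR}, we call these structure constants {\it Littlewood-Richardson coefficients}. The
polynomial $p_{u,v}^w$ is homogeneous of degree $\ell(u)+\ell(v)-\ell(w)$, and $c_{u,v}^w$ is its
constant term.

Formulas for these coefficients in terms of the Cartan matrix were found by H.~Duan \cite{Du} and
M.~Willems \cite{Wi06}. A.~Berenstein and E.~Richmond \cite{BR} obtained one with far fewer summands,
indexed by {\it admissible bounded bijections} (see also \cite[Section 4]{RZ}). Admissibility is what
makes every summand nonnegative when $a_{ij}a_{ji}\ge 4$ for all $i,j$. It plays no role in the later
operator formulas of \cite{GK,GZ}. The recent nonnegative formulas for $GL_n$ in \cite{La,ST} are of
a different nature.

The only proof of the full Berenstein-Richmond formula known to us is the original one. It first
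treats words without repeated letters, by removing the {\it first} letter, and passes to arbitrary
words by a folding principle. This gives a sum over all bounded bijections. The harder step
\cite[Section 5.2]{BR} eliminates the non-admissible ones. It is a second induction, along a family
of auxiliary words, at each stage of which the unwanted summands are sorted into three classes. Two
classes cancel in triples, and the third cancels under a sign-reversing involution.

We remove the {\it last} letter instead. The product rule for divided differences then gives a
recursion (Lemma \ref{le:recursion}), and a bounded bijection records the choices made in iterating
it. A choice that destroys admissibility leads to a term containing $\partial_j^2$ or
$\partial_i(\partial_if\cdot\partial_ig)$, and both are zero (Lemma \ref{le:vanishing}). So the
non-admissible bijections are never generated, and neither folding nor Bott-Samelson varieties are
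needed. The whole proof of the main theorem is in Section \ref{sect:proof}. Its only outside input is
the standard action of divided differences on Schubert classes. Sections \ref{sect:variants} and
\ref{sect:positivity} deduce the other versions of the formula, a refinement, and the positivity
theorem of \cite{BR}.

\begin{remark}
The ingredients are known. Divided differences of functions on $W$, the Chevalley formula
\eqref{eq:chevalley}, and the view of $p_{u,v}^w$ as coefficients in a Leibniz rule are due to
B.~Kostant and S.~Kumar \cite{KK} (for the last, see also \cite{Sa}). The closest earlier argument is
that of A.~Knutson \cite[Theorem 2]{Kn03}, who combined the product rule with the Chevalley formula to
get a recurrence for $p_{u,v}^w$. Lemma \ref{le:recursion} is that computation carried out for words,
and Lemma \ref{le:vanishing} is the mechanism behind his ``dc-triviality'' \cite{Kn00}. The use of
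free Coxeter groups and of words with distinct letters in Section \ref{sect:variants} comes from
\cite{BR}. Our contribution is the observation that iterating this recursion, with its vanishing terms
omitted, produces exactly the admissible bounded bijections.
\end{remark}

\section{Definitions and main results}
\label{sect:main}

Let $A=(a_{ij})_{i,j\in I}$ be the Cartan matrix of $G$ and let $V=\mathrm{Lie}(T)^*$, so that
$H_T^*(pt,\CC)=S(V)$. The simple roots, coroots and reflections satisfy
$\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$ and
\begin{equation}
\label{eq:reflection}
s_i(\lambda)=\lambda-\langle\lambda,\alpha_i^\vee\rangle\,\alpha_i
\end{equation}
for $\lambda\in V$. Signs are chosen so that $\sigma_{s_i}^T$ restricts to $\alpha_i$ at the point
$s_iB$. We write $[m]=\{1,\ldots,m\}$ and $L_{<\ell}=L\cap[\ell-1]$. In an intersection
$L\cap(k,\ell)$, the symbol $(k,\ell)$ is an open interval.

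\begin{definition}
A sequence $\ii=(i_1,\ldots,i_m)\in I^m$ is {\it admissible} if no two adjacent entries are equal.
For $K=\{k_1<\cdots<k_r\}\subset[m]$ we put
$$\ii_K=(i_{k_1},\ldots,i_{k_r})\ ,\qquad w_K=s_{i_{k_1}}\cdots s_{i_{k_r}}\ .$$
The set of reduced words of $w\in W$ is denoted by $R(w)$.
\end{definition}

\begin{definition}
\label{def:configuration}
Fix $\ii\in I^m$ and $N\subset[m]$. A {\it configuration} on $N$ is a quadruple
$\Lambda=(K',K'',L,\varphi)$, where $K',K''\subset N$, $L\subset K'\cap K''$, and
$$\varphi:L\to N\setminus(K'\cup K'')$$
is a bijection which is {\it bounded}, meaning that $\varphi(\ell)<\ell$ for all $\ell\in L$. For
$\ell\in K'\cap K''$ we put $M_\ell=K'\cup K''\cup\varphi(L_{<\ell})$ and
\begin{equation}
\label{eq:weight}
p_\ell=\begin{cases}
\langle w_{M_\ell\cap(\varphi(\ell),\ell)}(-\alpha_{i_\ell}),\alpha_{i_{\varphi(\ell)}}^\vee\rangle
&\text{if $\ell\in L$,}\\
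w_{M_\ell\cap(0,\ell)}(\alpha_{i_\ell})&\text{if $\ell\notin L$.}
\end{cases}
\end{equation}
The {\it weight} of $\Lambda$ is $p_\Lambda=\prod_{\ell\in K'\cap K''}p_\ell$. We call $\Lambda$
{\it admissible} if $\ii_{M_\ell}$ is admissible for every $\ell\in L$.
\end{definition}

\begin{example}
Let $\ii=(1,2,1)$. Two configurations on $[3]$ have $K'=K''=\{2,3\}$, and both are admissible. The one
with $L=\{2\}$ has weight $-a_{12}\,s_1s_2(\alpha_1)$, and the one with $L=\{3\}$ has weight
$(a_{12}a_{21}-2)\,\alpha_2$.
\end{example}

Here is the main theorem of \cite{BR}, in its equivariant form.

\begin{theorem}[Berenstein-Richmond]
\label{th:main}
Let $u,v,w\in W$ and $\ii=(i_1,\ldots,i_m)\in R(w)$. Then
\begin{equation}
\label{eq:main}
p_{u,v}^w=\sum p_\Lambda\ ,
\end{equation}
where $\Lambda$ runs over the admissible configurations on $[m]$ with $\ii_{K'}\in R(u)$ and
$\ii_{K''}\in R(v)$. In particular, if $\ell(w)=\ell(u)+\ell(v)$, then $L=K'\cap K''$ in every summand
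and the sum equals $c_{u,v}^w$.
\end{theorem}

The proof is given in Section \ref{sect:proof}.

\begin{remark}
In the notation of \cite{BR} one has
$p_\Lambda=p_\varphi\prod_{k\in(K'\cap K'')\setminus L}\alpha_k^{(\varphi)}$, and $\Lambda$ is
admissible exactly when $\varphi$ is $\ii$-admissible. Thus the last assertion of Theorem
\ref{th:main} is \cite[Theorem 2.4]{BR}. The pairing is printed in \cite{BR} as
$\langle\alpha_i,\alpha_j^\vee\rangle=a_{ij}$. We have transposed the indices to agree with the action
$s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$ used there.
\end{remark}

Two finer formulas are proved in \cite{BR}. For $\ii\in I^m$ let $\Gamma_\ii$ be the Bott-Samelson
variety. The algebra $H_T^*(\Gamma_\ii,\CC)$ has an $S(V)$-basis $\{\sigma_K^T: K\subset[m]\}$, dual
to the classes of the subvarieties $\Gamma_{\ii_K}$. The {\it Bott-Samelson coefficients}
$p_{K',K''}^{\ii,K}$ and the {\it relative coefficients} $p_{\ii',\ii''}^\ii$ are defined by
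\begin{equation}
\label{eq:BS}
\sigma_{K'}^T\sigma_{K''}^T=\sum_{K\subset[m]}p_{K',K''}^{\ii,K}\,\sigma_K^T\ ,\qquad
p_{\ii',\ii''}^\ii=\sum_{\ii_{K'}=\ii',\ \ii_{K''}=\ii''}p_{K',K''}^{\ii,[m]}\ .
\end{equation}

\begin{theorem}[{\cite[Theorems 2.10 and 2.13]{BR}}]
\label{th:relative}
Let $\ii\in I^m$.

(a) For $K,K',K''\subset[m]$ one has $p_{K',K''}^{\ii,K}=\sum p_\Lambda$, where $\Lambda$ runs over
all configurations on $K$ with the given $K'$ and $K''$.

(b) If $\ii,\ii',\ii''$ are admissible, then $p_{\ii',\ii''}^\ii=\sum p_\Lambda$, where $\Lambda$ runs
over the admissible configurations on $[m]$ with $\ii_{K'}=\ii'$ and $\ii_{K''}=\ii''$.
\end{theorem}

\begin{remark}
The hypothesis on $\ii'$ and $\ii''$ is left implicit in \cite[Theorem 2.13]{BR}. It is stated in
\cite[Theorem 5.3]{BR}, which is the form proved there, and it cannot be omitted. For $\ii=(1,2,1)$,
$\ii'=(1,1)$, $\ii''=(1)$ the only configuration is not admissible and has weight $-a_{21}$.
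\end{remark}

Our proof also allows more summands to be discarded. Call a configuration {\it reduced} if
$\ii_{M_\ell\cap[\ell]}$ is a reduced word for every $\ell\in L$. We have not seen the following
refinement in the literature.

\begin{theorem}
\label{th:reduced}
In the setting of Theorem \ref{th:main}, every reduced configuration on $[m]$ is admissible, and
\eqref{eq:main} remains true when the sum is restricted to reduced configurations.
\end{theorem}

Theorems \ref{th:relative} and \ref{th:reduced} are proved in Section \ref{sect:variants}.

Finally, the group $G$ need not exist. Let $A$ be an $I\times I$ matrix over a field $\kk$ with all
$a_{ii}=2$, and let a Coxeter group $W=\langle s_i: i\in I\rangle$ act on
$V=\bigoplus_{i\in I}\kk\alpha_i$ by \eqref{eq:reflection}. Let $Q$ be the fraction field of $S(V)$,
and consider the elements $x_i=\alpha_i^{-1}(s_i-1)$ of the twisted group algebra $Q\rtimes W$. Suppose
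that $x_w=x_{i_1}\cdots x_{i_m}$ is independent of the choice of $\ii\in R(w)$. The $x_w$ are
triangular with respect to the basis $W$, so they form a left $Q$-basis. In this situation the
{\it generalized} Littlewood-Richardson coefficients of \cite[Section 4]{BR} are defined by
\begin{equation}
\label{eq:coproduct}
\delta(x_w)=\sum_{u,v\in W}p_{u,v}^w\,x_u\otimes x_v\ ,
\end{equation}
where $\delta$ is the left $Q$-linear map with $\delta(y)=y\otimes y$ for $y\in W$.

\begin{theorem}[{\cite[Theorems 2.16 and 5.3]{BR}}]
\label{th:general}
(a) Formula \eqref{eq:main} holds for the generalized coefficients.

(b) Suppose that $\kk=\RR$, and that $a_{ij}<0$ and $a_{ij}a_{ji}\ge4$ whenever $i\ne j$. Then every
summand of \eqref{eq:main}, and hence $p_{u,v}^w$, lies in $\RR_{\ge0}[\alpha_i: i\in I]$.
\end{theorem}

This is proved in Section \ref{sect:positivity}.

\section{Divided differences and proof of Theorem \ref{th:main}}
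\label{sect:proof}

We work in the following generality. Let $V$ be a vector space with nonzero vectors $\alpha_i$ and
linear forms $\alpha_i^\vee$, $i\in I$, such that $\langle\alpha_i,\alpha_i^\vee\rangle=2$. Let $W$ be
a group generated by involutions $s_i$ and acting on $V$ by \eqref{eq:reflection}. The action need not
be faithful, and the $\alpha_i$ need not be distinct. Let $Q$ be the fraction field of $S(V)$.

Functions $f:W\to Q$ are multiplied pointwise. Define $Q$-linear operators on them by
$$(\partial_if)(w)=\frac{f(ws_i)-f(w)}{w(\alpha_i)}\ .$$
Fix $\ii\in I^m$. For $K=\{k_1<\cdots<k_r\}\subset[m]$ put
$$D_K(f)=(\partial_{i_{k_1}}\cdots\partial_{i_{k_r}}f)(1)\ .$$

\begin{lemma}
\label{le:recursion}
Let $N\subset[m]$ have largest element $n$, and put $P=N\setminus\{n\}$ and $i=i_n$. Then for all
functions $f,g$ one has
\begin{equation}
\label{eq:recursion}
\begin{split}
D_N(fg)={}&D_P(\partial_if\cdot g)+D_P(f\cdot\partial_ig)
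+w_P(\alpha_i)\,D_P(\partial_if\cdot\partial_ig)\\
&+\sum_{k\in P}\langle w_{N\cap(k,n)}(-\alpha_i),\alpha_{i_k}^\vee\rangle\,
D_{P\setminus\{k\}}(\partial_if\cdot\partial_ig)\ .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in V$ let $\widehat\lambda$ be the function $w\mapsto w(\lambda)$. Multiplying the
identity $f(ws_i)=f(w)+w(\alpha_i)(\partial_if)(w)$ by the same identity for $g$ gives
\begin{equation}
\label{eq:product}
\partial_i(fg)=\partial_if\cdot g+f\cdot\partial_ig
+\widehat{\alpha_i}\cdot\partial_if\cdot\partial_ig\ .
\end{equation}
By \eqref{eq:reflection}, for any $j\in I$ and any function $h$ we have
$\partial_j(\widehat\lambda h)=\widehat{s_j(\lambda)}\,\partial_jh-\langle\lambda,\alpha_j^\vee\rangle h$.
Using this to move $\widehat\lambda$ past the operators in $D_P$, one at a time, we get
\begin{equation}
\label{eq:chevalley}
D_P(\widehat\lambda h)=w_P(\lambda)D_P(h)
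-\sum_{k\in P}\langle w_{N\cap(k,n)}(\lambda),\alpha_{i_k}^\vee\rangle D_{P\setminus\{k\}}(h)\ .
\end{equation}
Now apply $D_P$ to \eqref{eq:product} and use \eqref{eq:chevalley} on the last term.
\end{proof}

\begin{lemma}
\label{le:vanishing}
If $(j_1,\ldots,j_r,i)$ is not admissible, then
$\partial_{j_1}\cdots\partial_{j_r}(\partial_if\cdot\partial_ig)=0$.
\end{lemma}

\begin{proof}
Replacing $w$ by $ws_j$ changes the sign of both the numerator and the denominator of
$(\partial_jh)(w)$. So $\partial_jh$ is invariant under $w\mapsto ws_j$, and $\partial_j$ kills every
function with this invariance. Hence $\partial_j^2=0$, which settles the case $j_t=j_{t+1}$, and
$\partial_i(\partial_if\cdot\partial_ig)=0$, which settles the case $j_r=i$.
\end{proof}

Iterating the recursion gives a Leibniz rule, from which all our formulas follow.

\begin{proposition}
\label{pr:leibniz}
Let $N\subset[m]$ and $f,g:W\to Q$.

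(a) With $\Lambda=(K',K'',L,\varphi)$ running over all configurations on $N$, one has
\begin{equation}
\label{eq:leibniz}
D_N(fg)=\sum_\Lambda p_\Lambda\,D_{K'}(f)\,D_{K''}(g)\ .
\end{equation}

(b) If $\ii_N$ is admissible, then \eqref{eq:leibniz} also holds with $\Lambda$ running over the
admissible configurations only.
\end{proposition}

\begin{proof}
We use induction on $|N|$. For $N=\emptyset$ both sides equal $f(1)g(1)$. Otherwise let $n$, $P$, $i$
be as in Lemma \ref{le:recursion}. A bounded bijection cannot take the value $n$, so every
configuration on $N$ satisfies
\begin{equation}
\label{eq:max}
\max N\in K'\cup K''\ .
\end{equation}
Hence the configurations fall into the following classes, which we match, in this order, with the
terms of \eqref{eq:recursion}. To each class we attach a set $\bar N$.
$$\begin{array}{lll}
\text{I.}&n\in K'\setminus K'',&\bar N=P;\\
\text{II.}&n\in K''\setminus K',&\bar N=P;\\
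\text{III.}&n\in(K'\cap K'')\setminus L,&\bar N=P;\\
\text{IV}_k\ (k\in P).\quad&n\in L\ \text{and}\ \varphi(n)=k,\quad&\bar N=P\setminus\{k\}.
\end{array}$$
Deleting $n$ from $K'$, $K''$, $L$ and restricting $\varphi$ is a bijection
$\Lambda\mapsto\bar\Lambda$ from each class onto the set of configurations on $\bar N$. For $\ell<n$
the sets of Definition \ref{def:configuration} are related by
$$M_\ell=\bar M_\ell\cup\{n\}\ ,$$
so $\Lambda$ and $\bar\Lambda$ have the same factor $p_\ell$. The factor $p_n$ occurs in class III,
where $M_n=N$, and in class IV$_k$, where $M_n=N\setminus\{k\}$. In both cases $p_n$ is the
coefficient of the matching term of \eqref{eq:recursion}. Finally,
$D_K(\partial_ih)=D_{K\cup\{n\}}(h)$ for $K\subset P$. Therefore, expanding a term of
\eqref{eq:recursion} by the inductive hypothesis for $\bar N$ gives the part of \eqref{eq:leibniz}
indexed by the matching class. This proves (a).

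For (b), fix a class and consider the sequence $\ii_{\bar N\cup\{n\}}$.

Suppose that it is not admissible. Since $\ii_N$ is admissible, the class is some IV$_k$, and
$\bar N\cup\{n\}=M_n$. So the class contains no admissible configuration, and the matching term of
\eqref{eq:recursion} is zero by Lemma \ref{le:vanishing}.

Suppose that it is admissible. Then so is $\ii_{\bar N}$, and by induction the matching term expands
over the admissible $\bar\Lambda$. It remains to see that $\Lambda$ is admissible if and only if
$\bar\Lambda$ is. The condition at $\ell=n$, present only in class IV$_k$, holds by assumption. For
$\ell\in L\setminus\{n\}$ the sets $\bar M_\ell$ and $\bar N$ have the same largest element, by
\eqref{eq:max} applied to $\bar\Lambda$. Hence $\ii_{\bar M_\ell}$ does not end in $i$, and
$\ii_{M_\ell}$ is admissible if and only if $\ii_{\bar M_\ell}$ is. This proves (b).
\end{proof}

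\begin{proof}[Proof of Theorem \ref{th:main}]
Let $W$ be the Weyl group of $G$, and let $\xi^y(z)\in S(V)$ be the restriction of $\sigma_y^T$ to the
fixed point $zB$. We use the following standard facts (\cite{KK,Ar}; see
\cite[Sections 11.1 and 11.3]{Ku}):
$$\xi^y(1)=\delta_{y,1}\ ,\qquad
\partial_i\xi^y=\begin{cases}\xi^{ys_i}&\text{if $\ell(ys_i)<\ell(y)$,}\\0&\text{otherwise.}\end{cases}$$
Applying them one letter at a time gives
\begin{equation}
\label{eq:dual}
D_K(\xi^y)=\begin{cases}1&\text{if $\ii_K\in R(y)$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Restricting \eqref{eq:cup} to the fixed points gives $\xi^u\xi^v=\sum_yp_{u,v}^y\xi^y$, so
$p_{u,v}^w=D_{[m]}(\xi^u\xi^v)$. By \eqref{eq:dual}, Proposition \ref{pr:leibniz}(b) with $N=[m]$,
$f=\xi^u$, $g=\xi^v$ is precisely \eqref{eq:main}. The last assertion holds because
$|L|=m-|K'\cup K''|$, whence $|K'\cap K''|-|L|=\ell(u)+\ell(v)-\ell(w)$.
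\end{proof}

\section{Proof of Theorems \ref{th:relative} and \ref{th:reduced}}
\label{sect:variants}

\subsection{Proof of Theorem \ref{th:relative}}
We apply Proposition \ref{pr:leibniz} to free Coxeter groups, whose only relations say that the
generators are involutions.

We begin with (a). The $T$-fixed points of $\Gamma_\ii$ are indexed by the subsets $J\subset[m]$. By a
theorem of Willems (\cite[Section 3]{Wi04}; Th\'eor\`eme 1 of the preprint version), the restriction
of $\sigma_K^T$ to the point $J$ is
\begin{equation}
\label{eq:willems}
\prod_{k\in K}w_{J_{<k}}(\alpha_{i_k})\quad\text{if $K\subset J$,}\qquad\text{and $0$ otherwise.}
\end{equation}
Take the free Coxeter group on $t_1,\ldots,t_m$, where $t_k$ has root $\alpha_{i_k}$ and coroot
$\alpha_{i_k}^\vee$, and take the sequence $(1,\ldots,m)$. Since $t_k$ acts on $V$ as $s_{i_k}$, the
weights $p_\Lambda$ are the same as for $\ii$. Let $t_J$ be the product of the $t_k$, $k\in J$, in
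increasing order. Let $\eta_K$ be the function with value \eqref{eq:willems} at each $t_J$ and value
$0$ elsewhere. For $J\subset[n-1]$ we read off from \eqref{eq:willems} that
$$(\partial_n\eta_K)(t_J)=\begin{cases}\eta_{K\setminus\{n\}}(t_J)&\text{if $n\in K$,}\\
0&\text{otherwise.}\end{cases}$$
Since $D_P(h)$ involves only the values $h(t_J)$ with $J\subset P$, induction on $|N|$ gives
$D_N(\eta_K)=\delta_{N,K}$. Hence $p_{K',K''}^{\ii,K}=D_K(\eta_{K'}\eta_{K''})$, and (a) follows from
Proposition \ref{pr:leibniz}(a).

For (b), take the free Coxeter group on the $s_i$, $i\in I$. Each of its elements equals
$s_{j_1}\cdots s_{j_r}$ for a unique admissible $\jj=(j_1,\ldots,j_r)$. For such $\jj$, the quantity
$(\partial_{j_1}\cdots\partial_{j_r}f)(1)$ is a nonzero multiple of $f(s_{j_1}\cdots s_{j_r})$ plus a
linear combination of values of $f$ at shorter elements. So we can choose $f$, by induction on length,
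to make this quantity $\delta_{\jj,\ii'}$ for every admissible $\jj$. The equality then holds for
non-admissible $\jj$ too, both sides being zero. Choose $g$ in the same way for $\ii''$. By
Proposition \ref{pr:leibniz}(a), part (a) above and \eqref{eq:BS}, we have
$D_{[m]}(fg)=p_{\ii',\ii''}^\ii$. By Proposition \ref{pr:leibniz}(b), $D_{[m]}(fg)$ is also the
required sum over admissible configurations. \qed

\subsection{Proof of Theorem \ref{th:reduced}}
For the Weyl group of $G$, the operator $\partial_{j_1}\cdots\partial_{j_r}$ is the same for all
reduced words $(j_1,\ldots,j_r)$ of a given element (\cite[Proposition 4.2]{KK},
\cite[Section 11.1]{Ku}). It follows that Lemma \ref{le:vanishing} holds with ``reduced'' in place of
``admissible''. Indeed, let $\jj$ be the longest reduced prefix of a non-reduced word
$(j_1,\ldots,j_r,i)$, and let $j$ be the next letter. The product of $\jj$ has a reduced word ending in
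$j$. Substituting that word for $\jj$ leaves $\partial_{j_1}\cdots\partial_{j_r}$ and $i$ unchanged and
makes the sequence non-admissible.

Now return to the induction in Proposition \ref{pr:leibniz}. For $\ell<n$ we have
$M_\ell\cap[\ell]=\bar M_\ell\cap[\ell]$. Thus $\Lambda$ is reduced if and only if $\bar\Lambda$ is
reduced and, in class IV$_k$, the word $\ii_{N\setminus\{k\}}$ is reduced. When the latter condition
fails, the matching term of \eqref{eq:recursion} is zero by the previous paragraph. So
\eqref{eq:leibniz} holds with the sum restricted to reduced configurations, and therefore so does
\eqref{eq:main}.

Finally, let $\ii_N$ be admissible and let $\Lambda$ be a reduced configuration on $N\ne\emptyset$.
Then $\ii_{\bar N\cup\{n\}}$ is admissible, and $\bar\Lambda$ is admissible by induction. As shown in
the proof of Proposition \ref{pr:leibniz}(b), this makes $\Lambda$ admissible. \qed

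\section{Generalized coefficients, positivity and proof of Theorem \ref{th:general}}
\label{sect:positivity}

\begin{proof}[Proof of Theorem \ref{th:general}(a)]
Extend each function $f:W\to Q$ to a left $Q$-linear form on $Q\rtimes W$. Then
$(\partial_if)(z)=f(zx_i)$, so $D_K(f)=f(x_{i_{k_1}}\cdots x_{i_{k_r}})$ for
$K=\{k_1<\cdots<k_r\}$. If $\ii_K$ is not reduced, the substitution in the proof of Theorem
\ref{th:reduced} rewrites this monomial so that it contains a factor $x_j^2=0$. Hence the forms $\xi^y$
dual to the basis $\{x_y\}$ satisfy \eqref{eq:dual}. The linear extension of a product $fg$ is
$(f\otimes g)\circ\delta$, so \eqref{eq:coproduct} gives $p_{u,v}^w=D_{[m]}(\xi^u\xi^v)$. Now apply
Proposition \ref{pr:leibniz}(b).
\end{proof}

Part (b) rests on the sign pattern found in \cite[Proposition 6.1]{BR}. We prove it in a stronger form,
which can be checked one letter at a time.

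\begin{lemma}
\label{le:signs}
Under the hypotheses of Theorem \ref{th:general}(b), let $(j_1,\ldots,j_r)$ be admissible, $r\ge1$. Put
$i=j_1$, $\beta=s_{j_1}\cdots s_{j_{r-1}}(\alpha_{j_r})$ and $b_k=\langle\beta,\alpha_k^\vee\rangle$.
Then $\beta$ is a nonnegative combination of simple roots, $b_i\ge0$, and $2b_k\le a_{ki}b_i\le0$ for
all $k\ne i$.
\end{lemma}

\begin{proof}
For $r=1$ we have $b_i=2$ and $b_k=a_{ki}$. Now prefix a letter $j\ne i$ to the sequence. This replaces
$\beta$ by $\beta'=\beta-b_j\alpha_j$ and $b_k$ by $b_k'=b_k-a_{kj}b_j$. Since $b_j\le0$, the vector
$\beta'$ is again a nonnegative combination, and $b_j'=-b_j\ge0$. For $k\ne j$, the required inequality
$2b_k'\le a_{kj}b_j'$ is equivalent to $2b_k\le a_{kj}b_j$. If $k\ne i$, then $2b_k\le0\le a_{kj}b_j$.
If $k=i$, then $a_{ij}b_j\ge\frac12a_{ij}a_{ji}b_i\ge2b_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}(b)]
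Let $\Lambda$ be an admissible configuration on $[m]$ and let $\ell\in K'\cap K''$. The set
$M=K'\cup K''\cup\varphi(L\cap[\ell])$ is either $[m]$ or $M_{\ell'}$ for some $\ell'\in L$, so $\ii_M$
is admissible. If $\ell\notin L$, then $p_\ell$ is the vector $\beta$ of Lemma \ref{le:signs} for the
sequence $\ii_{M\cap[\ell]}$. If $\ell\in L$, apply the lemma to the part of $\ii_M$ in positions
greater than $\varphi(\ell)$ and at most $\ell$. The letter $k=i_{\varphi(\ell)}$ immediately precedes
this part in $\ii_M$, so it differs from its first letter. Hence $p_\ell=-b_k\ge0$.
\end{proof}

\section{Examples}
\label{sect:examples}

\subsection{The affine rank 2 case}
Let $G=\widehat{SL_2}$, so that $a_{12}=a_{21}=-2$. Let $u_a=\cdots s_2s_1s_2$ have length $a$, and put
$c(a,b)=c_{u_a,u_b}^{u_{a+b}}$, with $c(a,b)=0$ if $a$ or $b$ is negative. Deleting an interior letter
of an alternating word creates a repetition. So, by Lemma \ref{le:vanishing}, only $k=\min N$ survives
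in the sum in \eqref{eq:recursion}, and its coefficient is $2$. The third term of \eqref{eq:recursion}
vanishes for degree reasons. Applying the recursion once more to the first two terms gives
$$c(a,b)=c(a-2,b)+c(a,b-2)+2c(a-1,b-1)$$
for $a+b\ge2$, as in \cite[Section 7.1]{BR}. Hence $c(a,b)=\binom{a+b}{a}$. The number of admissible
configurations obeys the same recursion with $1$ in place of $2$. For $a=b=4$ it is the coefficient of
$x^4y^4$ in $(x^2+xy+y^2)^4$. This is $19$, the count reported in \cite{BR}.

\subsection{A finite type $A$ example}
Let $G=SL_4$, $\ii=(1,2,1,3,2)$, $w=s_1s_2s_1s_3s_2$, $u=s_1s_2$ and $v=s_2s_1s_2$. Position $4$ lies in
neither $K'$ nor $K''$, which forces $\varphi(5)=4$. The sum \eqref{eq:main} has two summands:

\medskip

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$K'$&$K''$&$\varphi$&$p_\Lambda$\\ \hline
$\{1,5\}$&$\{2,3,5\}$&$5\mapsto4$&$\langle-\alpha_2,\alpha_3^\vee\rangle=1$\\ \hline
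$\{3,5\}$&$\{2,3,5\}$&$3\mapsto1,\ 5\mapsto4$&
$\langle s_2(-\alpha_1),\alpha_1^\vee\rangle\langle-\alpha_2,\alpha_3^\vee\rangle=-1$\\ \hline
\end{tabular}
\end{center}

\medskip

\noindent Thus $c_{u,v}^w=1-1=0$. In both rows $\ii_{M_5}=(1,2,1,2)$, which is admissible but not
reduced. So Theorem \ref{th:reduced} gives the same answer as an empty sum.

\end{document}
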